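\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hooksymp}{\overset{s}{\hookrightarrow}}

\title{Cuspidal curves, Chebyshev polynomials,\\ and stabilized ellipsoid embeddings}
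\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of McDuff and Siegel which computes the stabilized ellipsoid embedding function of the round four-ball. As in their work, the obstructions come from rational plane curves of degree $(p+q)/3$ with a $(p,q)$ cusp. We construct such a curve whenever the genus formula allows one, from two polynomials $x(t),y(t)$ such that $x$ divides $y^3+1$ and $y$ divides $x^3+1$. These are obtained by deforming consecutive Chebyshev polynomials. The construction uses only basic complex analysis. It replaces the toric models, relative Gromov--Witten invariants, scattering diagrams and quiver moduli of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Gromov's nonsqueezing theorem \cite{Gro85} shows that symplectic embeddings obey constraints other than volume, but above dimension four these constraints are rarely known exactly. One case in which they are known concerns products of four-dimensional ellipsoids with Euclidean space. Put
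\[
E(a_1,a_2):=\{\pi|z_1|^2/a_1+\pi|z_2|^2/a_2\le 1\}\subset\C^2,\qquad B^4(\mu):=E(\mu,\mu),
\]
and write $\hooksymp$ for a symplectic embedding.

\begin{problem}
For $N\ge1$ and $a\ge 1$, compute the \textbf{stabilized ellipsoid embedding function}
\[
c_N(a):=\inf\{\mu \mid E(1,a)\times\R^{2N}\hooksymp B^4(\mu)\times\R^{2N}\}.
\]
\end{problem}

McDuff and Siegel solved this problem in \cite{MS24}, and our purpose is to give a simpler proof of their theorem. Let $F_j$ be the Fibonacci numbers, with $F_{-1}=1$, $F_0=0$, $F_1=1$. For $k\ge0$ put $\alpha_k:=F_{2k+1}^2/F_{2k-1}^2$ and $\beta_k:=F_{2k+3}/F_{2k-1}$. The sequence $1=\alpha_0<\beta_0<\alpha_1<\beta_1<\cdots$ converges to $\tau^4=\frac{7+3\sqrt5}{2}$.

\begin{thmlet}[{\cite[Thm.~A]{MS24}}]\label{thm:A}
For every $N\ge1$,
\[
c_N(a)=
\begin{cases}
a/\sqrt{\alpha_k} & \text{if } a\in[\alpha_k,\beta_k],\ k\ge 0,\\
\sqrt{\alpha_{k+1}} & \text{if } a\in[\beta_k,\alpha_{k+1}],\ k\ge 0,\\
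3a/(a+1) & \text{if } a\ge\tau^4.
\end{cases}
\]
\end{thmlet}

Several parts of this statement predate \cite{MS24}. The upper bounds are due to McDuff--Schlenk \cite{MSch12} and Hind \cite{Hin15}. The lower bound was proved for $a\le\tau^4$ by Cristofaro-Gardiner--Hind \cite{CGH18}, building on Hind--Kerman \cite{HK14}, and for some discrete sets of larger $a$ in e.g.\ \cite{CGHM18,McD18}. In \cite{MS23}, McDuff and Siegel showed that lower bounds follow from the existence of rational curves with a \textbf{$(p,q)$ cusp}, that is, a point with the topological type of $\{u^p+v^q=0\}\subset\C^2$. The remaining difficulty was to construct enough such curves.

Let $\calN\subset\CP^2$ be an irreducible nodal cubic. As in \cite{MS25}, a curve is \textbf{$(p,q)$-well-placed} with respect to $\calN$ if it meets $\calN$ only at the node, has a single branch there, and meets the two branches of $\calN$ with multiplicities $p$ and $q$. Rational curves are always reduced and irreducible in this paper.

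\begin{thmlet}[{\cite[Thm.~B]{MS24}}]\label{thm:B}
Let $p>q>1$ be coprime integers with $p+q=3d$ for an integer $d$. Then $\CP^2$ contains a rational curve of degree $d$ with a $(p,q)$ cusp if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(p,q)=(F_{j+4},F_j)$ for some odd $j\ge3$, or
\item $p/q>\tau^4$.
\end{enumerate}
In both cases the curve can be chosen $(p,q)$-well-placed with respect to any given irreducible nodal cubic.
\end{thmlet}

The curves in (a) were known earlier; see \cite{Ore02,MS25}. For (b), the proof in \cite{MS24} passes to a toric model of $(\CP^2,\calN)$. It then uses the tropical vertex theorem \cite{GPS10} to identify relative Gromov--Witten invariants with coefficients of a scattering diagram. After a change of lattice, these coefficients are nonzero by results on quiver moduli \cite{Rei10,GP10} or on scattering positivity \cite{GL23}. This last step now also has a combinatorial proof \cite{BLM25}. We refer to \cite{Sie25} for a survey, and to \cite{MS26} for recent work on unicuspidal curves in other surfaces, which announces a treatment of more singular curves through quiver representations.

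We will instead deduce both cases of Theorem~\ref{thm:B} from the following statement, which we prove directly.

\begin{thmlet}\label{thm:C}
Let $m>n\ge1$ be coprime integers with $m^2-3mn+n^2\le1$. Then there are polynomials $x,y\in\C[t]$, of degrees $m$ and $n$ respectively, such that
\[
x\mid y^3+1\qquad\text{and}\qquad y\mid x^3+1 .
\]
\end{thmlet}

Given such a pair, $z:=(x^3+y^3+1)/(xy)$ is a polynomial, and $[x:y:z]$ parametrizes the required curve with $(p,q)=(5m-2n,m-n)$.

The proof of Theorem~\ref{thm:C} has three steps. We first replace $T^3+1$ by arbitrary cubics $f,g$ with nonzero constant terms. Coprimality of $m$ and $n$ prevents solutions from degenerating, so solvability does not depend on the choice of $f$ and $g$. Next, for $m\le 2n+1$ we solve the problem for one convenient choice. Consecutive Chebyshev polynomials solve it for the quadratics $f=g=T^2-1$, and giving $g$ a very large third root lets us give $x$ up to $n$ more zeros. Finally, the substitution $x\mapsto (y^3+1)/x$ reduces all other degrees to these.

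\begin{rmk}
Several of the ingredients have precedents. Over the integers, the congruence $x^3+y^3+1\equiv0 \pmod{xy}$ was studied by Mordell \cite{Mor52}. Koll\'ar and Villalobos-Paz \cite{KV24} study the surface $xyz=x^3+y^3+1$ as the universal cover of $\CP^2\smallsetminus\calN$. Their paper contains its deformations by a pair of cubics, the substitution above, and examples of polynomial curves. A connection between this cover and scattering diagrams is pointed out in the last remark of \cite{MS24}.

Our first step is an elementary counterpart of deformation invariance in \cite{GPS10}. The second was suggested by the technique of moving apart the incoming lines of a scattering diagram \cite{GPS10,GL23}. The third is the usual reduction by reflections, as in \cite{GP10}. What we believe to be new is the direct existence proof given by Lemmas~\ref{lem:proper} and~\ref{lem:seed}.
\end{rmk}

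\begin{rmk}
The passage from Theorem~\ref{thm:B} to Theorem~\ref{thm:A} is the same as in \cite{MS24}. It rests on the same three earlier symplectic results, which we state in \S\ref{sec:obs}. We do not treat the extensions to other del Pezzo surfaces, or the curve counts, which are also found in \cite{MS24}.
\end{rmk}

\section*{Organization of the paper}
Theorem~\ref{thm:A} is reduced to Theorem~\ref{thm:B} in \S\ref{sec:obs}, and Theorem~\ref{thm:B} to Theorem~\ref{thm:C} in \S\ref{sec:curves}. We prove Theorem~\ref{thm:C} in \S\ref{sec:pairs}, which can be read on its own.

\section{Embedding obstructions from cuspidal curves}\label{sec:obs}

In this section we state the symplectic results that we quote, and we prove Theorem~\ref{thm:A} assuming Theorem~\ref{thm:B}. The first two results construct embeddings.

\begin{thm}[\cite{MSch12}]\label{thm:stairs}
For $1\le a<\tau^4$, the number $\inf\{\mu\mid E(1,a)\hooksymp B^4(\mu)\}$ is given by the first two lines of the formula in Theorem~\ref{thm:A}.
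\end{thm}

\begin{thm}[\cite{Hin15,PV15}]\label{thm:fold}
For all $a\ge1$ and $N\ge1$ we have $c_N(a)\le 3a/(a+1)$.
\end{thm}

\noindent Hind's folding construction embeds arbitrarily large compact parts of $E(1,a)\times\R^{2N}$, and \cite{PV15} allows one to pass to the whole product; see also \cite[Prop.~3.1 and Rmk.~3.2]{CGHS22}.

The third result turns a given curve into an obstruction. Let $\CP^2(\mu)$ denote $\CP^2$ with the Fubini--Study form for which a line has area $\mu$. Note that a $(p,1)$ cusp is just a smooth point.

\begin{thm}[{\cite[Thm.~A(b) and Cor.~F]{MS23}}]\label{thm:obs}
Let $p>q\ge1$ be coprime with $p+q=3d$. Suppose that $\CP^2$ contains a rational algebraic curve of degree $d$ with a $(p,q)$ cusp, and possibly other singularities. If $E(1,p/q)\times\R^{2N}\hooksymp\CP^2(\mu)\times\R^{2N}$ for some $N\ge0$, then $\mu\ge p/d$.
\end{thm}

\noindent This is the case $M=\CP^2$ of the cited statements, whose semipositivity hypothesis holds because $\CP^2$ is monotone.

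We will also use the standard identities, valid for odd $j\ge-1$,
\begin{equation}\label{eq:fib}
F_{j+4}+F_j=3F_{j+2},\qquad F_{j+4}F_j=F_{j+2}^2+1,\qquad \gcd(F_{j+4},F_j)=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The upper bounds follow from Theorem~\ref{thm:fold} and, after taking products with $\R^{2N}$, from Theorem~\ref{thm:stairs}.

For $\lambda\ge1$ we have $E(1,a)\subset E(1,\lambda a)\subset E(\lambda,\lambda a)$. Hence $c_N(a)$ is nondecreasing and $c_N(a)/a$ is nonincreasing, and in particular $c_N$ is continuous. Since $B^4(\mu)\hooksymp\CP^2(\mu')$ for all $\mu'>\mu$, each curve as in Theorem~\ref{thm:obs} gives
\begin{equation}\label{eq:lower}
c_N(p/q)\ \ge\ \frac pd\ =\ \frac{3(p/q)}{(p/q)+1}.
\end{equation}

Take $q=2^i$ with $i\ge1$, $d$ odd, and $p=3d-q$. Then $p$ is odd, so it is coprime to $q$, and the fractions $p/q=3d/2^i-1$ are dense in $\R$. By Theorem~\ref{thm:B}(b), \eqref{eq:lower} holds for all those which exceed $\tau^4$. Continuity gives $c_N(a)\ge3a/(a+1)$ for all $a\ge\tau^4$.

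Now take $(p,q,d)=(F_{2k+3},F_{2k-1},F_{2k+1})$. The curve needed for \eqref{eq:lower} is a line if $k=0$, a conic if $k=1$, and is given by Theorem~\ref{thm:B}(a) if $k\ge2$. Therefore
\[
c_N(\beta_k)\ \ge\ p/d\ =\ \sqrt{\alpha_{k+1}}\ =\ \beta_k/\sqrt{\alpha_k}.
\]
The monotonicity of $c_N(a)/a$ now gives the lower bound on $[\alpha_k,\beta_k]$, and that of $c_N(a)$ gives it on $[\beta_k,\alpha_{k+1}]$.
\end{proof}

\section{From pairs of polynomials to well-placed curves}\label{sec:curves}

Our goal here is to prove Theorem~\ref{thm:B} assuming Theorem~\ref{thm:C}. We first recall why conditions (a) and (b) amount to a single inequality.

\begin{lemma}\label{lem:num}
Let $p>q>1$ be integers with $p+q=3d$ for an integer $d$. Then $pq\le d^2+1$ if and only if \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:B} holds.
\end{lemma}

\begin{proof}
We have
\[
9(d^2-pq)=p^2-7pq+q^2=(p-\tau^4q)(p-\tau^{-4}q).
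\]
The last factor is positive and $\tau^4$ is irrational, so $pq\le d^2$ is equivalent to (b). By \eqref{eq:fib}, (a) implies $pq=d^2+1$.

Conversely, suppose that $pq=d^2+1$. Then $q\le d$ and $q^2+d^2+1=3qd$. We show by induction on $d$ that all positive integers satisfying these two conditions are of the form $(q,d)=(F_j,F_{j+2})$ with $j\ge-1$ odd. If $q=d$, then both equal $1$. If $q<d$, then $q':=3q-d=(q^2+1)/d$ satisfies $1\le q'\le q$, and $(q',q)$ is a smaller solution. So $(q',q)=(F_{j-2},F_j)$ for some odd $j$, and $d=3q-q'=F_{j+2}$. Finally $p=3d-q=F_{j+4}$, and $q>1$ forces $j\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A $(p,q)$ cusp has delta invariant $\frac12(p-1)(q-1)$. If the curve exists, the genus formula therefore gives
\[
0\le(d-1)(d-2)-(p-1)(q-1)=d^2+1-pq,
\]
and (a) or (b) holds by Lemma~\ref{lem:num}.

Now assume (a) or (b). Then $p>5q$; in case (a) this is because $F_{j+4}=3F_{j+1}+2F_j$. Put
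\[
m:=d-q,\qquad n:=d-2q=\tfrac13(p-5q).
\]
Then $m>n\ge1$, and $m,n$ are coprime because $q=m-n$ and $p=5m-2n$ are. Moreover $m^2-3mn+n^2=pq-d^2\le1$ by Lemma~\ref{lem:num}. Let $x,y$ be given by Theorem~\ref{thm:C}. They have no common zero and each divides $x^3+y^3+1$. So there is a polynomial $z$, of degree $2m-n=d>m$, with
\begin{equation}\label{eq:surface}
xyz-x^3-y^3=1.
\end{equation}
Let $C$ be the image of $\gamma:=[x:y:z]\colon\CP^1\to\CP^2$, and let $\calN$ be the nodal cubic $\{XYZ=X^3+Y^3\}$. By \eqref{eq:surface}, $\gamma(t)\notin\calN$ for $t\in\C$, while $\gamma(\infty)$ is the node $[0:0:1]$.

In the affine coordinates $u=X/Z$ and $v=Y/Z$, the equation of $\calN$ factors near the node as
\[
uv-u^3-v^3=\xi\eta,
\]
where $\xi-u$ and $\eta-v$ are holomorphic and vanish to order at least two at the origin. Thus $(\xi,\eta)$ are local coordinates whose axes are the branches of $\calN$. We compute orders of vanishing along $\gamma$ at $t=\infty$. The function $u$ has order $d-m=q$ and $v$ has order $d-n=2q$, so $\xi$ has order $q$. By \eqref{eq:surface}, $\xi\eta=z^{-3}$ has order $3d$. Hence $\eta$ has order $3d-q=p$.

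Let $e$ be the degree of the map induced by $\gamma$ from $\CP^1$ to the normalization of $C$. This map is totally ramified at $\infty$, since no other point is sent to the node. So $e$ divides both $p$ and $q$, and $e=1$. Thus $C$ is a rational curve of degree $d$, and it is $(p,q)$-well-placed with respect to $\calN$. In a suitable local parameter $\sigma$, its only branch at the node is $(\xi,\eta)=(\sigma^q,\,b\sigma^p+\cdots)$ with $b\ne0$. Since $p>q$ are coprime, this is a $(p,q)$ cusp (see e.g.\ \cite[Ch.~5]{Wal04}).

Finally, all irreducible nodal cubics are projectively equivalent, and exchanging $X$ and $Y$ exchanges the branches of $\calN$. This gives the last assertion.
\end{proof}

\begin{example}
For $(m,n)=(3,1)$ we can take $x=-t^3-1$ and $y=t$. Then $z=t^5+2t^2$, and $C$ is a quintic with a $(13,2)$ cusp.
\end{example}

\section{Constructing pairs of polynomials}\label{sec:pairs}

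It remains to prove Theorem~\ref{thm:C}. In \S\ref{subsec:deform} we show that we are free to change the two cubics. In \S\ref{subsec:cheb} we find a solution for one choice of cubics when $m\le 2n+1$, and in \S\ref{subsec:descent} we reach the remaining degrees. We use two textbook facts about an open set $U\subset\C^r$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If the zero set of a holomorphic map $U\to\C^r$ is compact, then it is finite \cite[Ch.~III]{GR65}.
\item\label{F2} Let $R_\lambda\colon U\to\C^r$ be holomorphic maps, with $R_\lambda(w)$ jointly continuous in $w$ and the parameter $\lambda$. If $R_{\lambda_0}$ has an isolated zero, then $R_\lambda$ has a zero for every $\lambda$ near $\lambda_0$.
\end{enumerate}
Fact \ref{F2} holds because an isolated zero of a holomorphic map has positive local degree \cite[App.~B]{Mil68}. It requires no transversality.

\subsection{Deforming the equations}\label{subsec:deform}

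\begin{definition}
Let $f,g\in\C[T]$ and $m,n\ge1$. An \textbf{$(f,g)$-pair of bidegree $(m,n)$} consists of polynomials $x,y\in\C[t]$, of degrees exactly $m$ and $n$, such that
\[
x\mid g(y)\qquad\text{and}\qquad y\mid f(x).
\]
\end{definition}

By an affine change of the variable $t$, we can always arrange that $y$ is monic and that its roots sum to zero. Let $V_{m,n}$ be the set of all pairs of polynomials $(x,y)$ of degrees $m,n$ with $y$ normalized in this way. There are $m+1$ free coefficients in $x$ and $n-1$ in $y$, so $V_{m,n}$ is an open subset of $\C^{m+n}$. The normalized $(f,g)$-pairs are the zeros of the map
\[
R_{f,g}\colon V_{m,n}\to\C^m\times\C^n,\qquad (x,y)\mapsto\big(g(y)\bmod x,\ \ f(x)\bmod y\big),
\]
which records the coefficients of the two remainders. It is holomorphic in the coefficients of $x,y,f,g$, and its source and target have the same dimension.

For $k\ge1$, let $\calP_k$ be the space of pairs $(f,g)$ of polynomials of degree exactly $k$ with nonzero constant terms. It is isomorphic to $(\C^*)^4\times\C^{2k-2}$, so it is connected. Consider the closed subset
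\[
\calZ:=\{(x,y,f,g)\mid R_{f,g}(x,y)=0\}\subset V_{m,n}\times\calP_k.
\]
The next lemma is the heart of the proof. We apply the symmetry of the resultant twice, first to all the roots of $x$ and $y$, and then to a single cluster of them.

\begin{lemma}\label{lem:proper}
If $m$ and $n$ are coprime, then the projection $\calZ\to\calP_k$ is proper.
\end{lemma}

\begin{proof}
Take a sequence in $\calZ$ along which $(f,g)$ converges in $\calP_k$. We must find a subsequence along which $(x,y)$ converges in $V_{m,n}$. We omit the sequence index, and write $b\asymp b'$ if $|b/b'|$ stays in a compact subset of $(0,\infty)$.

The value of $y$ at a root of $x$ is a root of $g$, and the value of $x$ at a root of $y$ is a root of $f$. All these values therefore lie in a fixed compact subset of $\C^*$. In particular $x$ and $y$ have no common root, so the largest modulus $\rho$ of a root of $xy$ is positive. Write
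\[
x(\rho t)=A\prod_{i=1}^m(t-r_i),\qquad y(\rho t)=B\prod_{j=1}^n(t-s_j),\qquad\text{where } B=\rho^n .
\]
The bounds on the values become
\begin{equation}\label{eq:values}
B\prod_{j=1}^n(r_i-s_j)\asymp1\ \text{ for each } i,\qquad\quad A\prod_{i=1}^m(r_i-s_j)\asymp1\ \text{ for each } j.
\end{equation}
Multiply the first relation over all $i$, multiply the second over all $j$, and divide. This gives
\begin{equation}\label{eq:all}
B^m\asymp A^n .
\end{equation}

The points $r_i,s_j$ lie in the closed unit disk, so after passing to a subsequence each of them converges. Their limits are not all equal, because one limit has modulus $1$ while $\sum_j s_j=0$. Choose one limit $\zeta$, and put $I:=\{i\mid r_i\to\zeta\}$ and $J:=\{j\mid s_j\to\zeta\}$. Then
\begin{equation}\label{eq:size}
0<|I|+|J|<m+n .
\end{equation}
Now multiply the first relation in \eqref{eq:values} over $i\in I$, multiply the second over $j\in J$, and divide. The factors $r_i-s_j$ with $(i,j)\in I\times J$ cancel. In each remaining factor exactly one of $r_i,s_j$ tends to $\zeta$, so the factor has a nonzero limit. Hence
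\begin{equation}\label{eq:cluster}
B^{|I|}\asymp A^{|J|}.
\end{equation}

Since $m$ and $n$ are coprime, \eqref{eq:size} shows that $(|I|,|J|)$ and $(m,n)$ are linearly independent. So \eqref{eq:all} and \eqref{eq:cluster} bound two independent linear combinations of $\log|A|$ and $\log|B|$. Therefore $A\asymp1$ and $\rho^n=B\asymp1$. Along a further subsequence, $A$ and $\rho$ have finite nonzero limits, and then $(x,y)$ converges in $V_{m,n}$.
\end{proof}

\begin{prop}\label{prop:deform}
Let $m,n\ge1$ be coprime, and let $k\ge 1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $(f,g)\in\calP_k$, the map $R_{f,g}$ has finitely many zeros in $V_{m,n}$.
\item If an $(f,g)$-pair of bidegree $(m,n)$ exists for one $(f,g)\in\calP_k$, then one exists for every $(f,g)\in\calP_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:proper} and \ref{F1}. The image of $\calZ\to\calP_k$ is closed by Lemma~\ref{lem:proper}, and it is open by (i) and \ref{F2}. Since $\calP_k$ is connected, this proves (ii).
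\end{proof}

\subsection{Adding zeros to a Chebyshev pair}\label{subsec:cheb}

Define the monic Chebyshev polynomials of the second kind by $P_0=1$, $P_1=t$ and $P_{i+1}=tP_i-P_{i-1}$. The recursion shows that $P_i^2-P_{i-1}P_{i+1}$ does not depend on $i$, so
\begin{equation}\label{eq:cheb}
P_i^2-1=P_{i-1}P_{i+1}\qquad\text{for all } i\ge1.
\end{equation}
Each $P_i$ has degree $i$ and is even or odd, so its roots sum to zero.

\begin{lemma}\label{lem:seed}
If $1\le n<m\le2n+1$, then an $(f,g)$-pair of bidegree $(m,n)$ exists for some $(f,g)\in\calP_3$.
\end{lemma}

\begin{proof}
By \eqref{eq:cheb}, the point $(P_{n+1},P_n)\in V_{n+1,n}$ is a zero of
\[
S_0(x_0,y):=\big((y^2-1)\bmod x_0,\ \ (x_0^2-1)\bmod y\big)\in\C^{2n+1}.
\]
This zero is isolated, by Proposition~\ref{prop:deform}(i) for the bidegree $(n+1,n)$ and $f=g=T^2-1$.

For $y=t^n+\sum_{i<n}y_it^i$ and $\eps\in\C$, consider the polynomial in $w$ given by
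\[
w^n-1+\sum_{i<n}y_i\,\eps^{n-i}w^i .
\]
It equals $\eps^ny(w/\eps)-1$ if $\eps\ne0$, and $w^n-1$ if $\eps=0$. For $(y,\eps)$ near $(P_n,0)$, its roots $w_1,\dots,w_n$ are therefore distinct, nonzero, and holomorphic in $(y,\eps)$. Since $0\le m-n-1\le n$, we can put
\[
h_{y,\eps}(t):=\prod_{i=1}^{m-n-1}\Big(1-\frac{\eps t}{w_i}\Big).
\]
Then $h_{y,0}=1$. For $\eps\ne0$, the polynomial $h_{y,\eps}$ has degree $m-n-1$. It divides $\eps^ny-1$, because its roots $w_i/\eps$ are distinct roots of $\eps^ny-1$.

On a neighborhood of $(P_{n+1},P_n)$ in $V_{n+1,n}$, we now deform $S_0$ to
\[
S_\eps(x_0,y):=\big((y^2-1)\bmod x_0,\ \ (x_0^2h_{y,\eps}^2-1)\bmod y\big),
\]
which is holomorphic in $(x_0,y,\eps)$. By \ref{F2}, $S_\eps$ has a zero $(x_0,y)$ for some small $\eps\ne0$. The polynomial $x:=x_0h_{y,\eps}$ has degree $m$, and
\[
x\mid(y^2-1)(\eps^ny-1),\qquad y\mid x^2-1 .
\]
So we can take $g=(T^2-1)(\eps^nT-1)$ and $f=(T^2-1)(T-2)$.
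\end{proof}

\subsection{Reducing the degrees}\label{subsec:descent}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use induction on $m$. If $m\le2n+1$, then Lemma~\ref{lem:seed} and Proposition~\ref{prop:deform}(ii) give an $(f,g)$-pair of bidegree $(m,n)$ for $f=g=T^3+1$, as required.

Suppose that $m>2n+1$, and put $n':=3n-m$, so that $n'<n$. The hypothesis $m^2-3mn+n^2\le1$ says that $mn'\ge n^2-1$. If $n=1$, this gives $m\le3$, contrary to $m>2n+1$. So $n\ge2$, and hence $n'\ge1$. The integers $n>n'$ are coprime, and
\[
n^2-3nn'+n'^2=n^2-mn'\le1 .
\]
By induction there are polynomials $y,w$ of degrees $n,n'$ with $y\mid w^3+1$ and $w\mid y^3+1$. Put $x:=(y^3+1)/w$. This polynomial has degree $3n-n'=m$ and divides $y^3+1$. Since $xw\equiv1\pmod y$, we also have
\[
x^3+1\equiv x^3(1+w^3)\equiv0\pmod y .\qedhere
\]
\end{proof}

\end{document}
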